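\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newtheorem*{question*}{Question}

\newcommand{\A}{{\mathcal{A}}}
\newcommand{\B}{{\mathcal{B}}}
\newcommand{\C}{{\mathcal{C}}}
\newcommand{\F}{{\mathcal{F}}}
\newcommand{\HH}{{\mathcal{H}}}
\newcommand{\W}{{\mathcal{W}}}
\newcommand{\bb}{{\mathfrak{b}}}
\newcommand{\cc}{{\mathfrak{c}}}
\newcommand{\concat}{{}^\smallfrown}
\newcommand{\restr}{\mathbin{\upharpoonright}}
\newcommand{\set}[2]{{\{ {#1} \mid {#2} \}}}
\newcommand{\seq}[2]{{\langle {#1} \mid {#2} \rangle}}

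\title{Countable products of Fr\'echet spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct in ZFC a sequence of countable spaces whose finite products are all strongly Fr\'echet, but whose full product is not Fr\'echet. This answers a question of Galvin, for which counterexamples were known under additional set-theoretic assumptions.

More generally, for every non-empty family $\HH$ of subsets of $\omega$ which is closed under subsets, we find a countable space $X$ and compact spaces $K_i$ such that $X \times \prod_{i \in I} K_i$ is Fr\'echet exactly when $I \in \HH$. The spaces are obtained from an almost disjoint family which satisfies an infinite-dimensional form of complete separability.
\end{abstract}

\maketitle

\section{Introduction}

A space is \emph{Fr\'echet} if every point in the closure of a set is the limit of a sequence from that set. It is \emph{strongly Fr\'echet}, or countably bi-sequential, if for every decreasing sequence $\seq{A_n}{n<\omega}$ of sets and every $x \in \bigcap_n \overline{A_n}$ there are $a_n \in A_n$ converging to $x$. We are interested in the extent to which these properties of a countable product are determined by its subproducts. All spaces are Hausdorff.

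Let us first recall what is known. The product of the sequential fan with a convergent sequence is not Fr\'echet. In fact, by a theorem of Michael \cite{michael}, if a product of two non-discrete spaces is Fr\'echet, then both are strongly Fr\'echet. Even compactness does not suffice for productivity, as Simon \cite{simon80} constructed in ZFC a compact Fr\'echet space whose square is not Fr\'echet. For infinite products Galvin asked the following, see \cite{gruenhage}.

\begin{question*}[Galvin]
Suppose that $\prod_{i \leq n} X_i$ is strongly Fr\'echet for all $n < \omega$. Must $\prod_{i<\omega} X_i$ be Fr\'echet?
\end{question*}

For non-discrete factors the hypothesis just says that all finite subproducts are Fr\'echet. In 1978 Gruenhage \cite{gruenhage} gave a negative answer under Martin's Axiom, by constructing a space $X$ such that all $X^n$ are Fr\'echet and $X^\omega$ is not. Under the same axiom Tamano \cite{tamano} obtained compact spaces whose powers are Fr\'echet exactly up to a prescribed exponent. Later Simon showed that a completely separable mad family suffices for a negative answer to Galvin's question, see \cite{hrusaksimon} and \cite{simon08}. Such families exist if $\cc < \aleph_\omega$ or $\mathfrak{s} \leq \mathfrak{a}$, by Shelah \cite{shelah} and Mildenberger, Raghavan and Stepr\=ans \cite{mrs}. Their existence in ZFC is a well-known problem of Erd\H{o}s and Shelah \cite{erdosshelah}. The closest ZFC result that we know of is Simon's countable space \cite{simon08} which is not $\alpha_3$ and has all finite powers Fr\'echet.

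In this paper we answer Galvin's question in ZFC. The usual purpose of a mad family in such constructions is to prevent sequences on the diagonal of the product from converging. We work with an almost disjoint (a.d.) family which need not be maximal, and add one countable factor in which all sets almost disjoint from the family are closed. This has the same effect on the diagonal. The task is then to keep the smaller products Fr\'echet in the presence of the new factor.

The paper is organized as follows. Section 2 fixes notation and collects some standard facts. In Section 3 we define what it means for a subfamily of an a.d.\ family to capture an array (see Definition \ref{def.array}). This is a version of complete separability for countably many coordinates at once. We then prove Theorem \ref{thm.family}:

\begin{theorem*}
There is an a.d.\ family $\B$ with a partition into $\cc$-many infinite subfamilies, each of which captures every array over $\B$.
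\end{theorem*}

The method of Section 3, a tree of height $\omega_1$ which branches along an unbounded family of functions, is that of Balcar, Do\v{c}k\'alkov\'a and Simon \cite{bds}, who used it to obtain completely separable a.d.\ families in ZFC. It goes back to Balcar and Vojt\'a\v{s} \cite{balcarvojtas}, see also \cite{balcarsimon}. The use of such families to control finite powers comes from \cite{simon08}, and the idea of distributing an a.d.\ family among the factors comes from \cite{simon80}.

In Section 4 we show that capturing yields Fr\'echet products of one countable space with countably many compact spaces (see Proposition \ref{prop.frechet}). In Section 5 we deduce that the Fr\'echet subproducts containing the countable factor can form an arbitrary pattern (see Theorem \ref{thm.main}):

\begin{theorem*}
Let $\HH \subseteq \mathcal{P}(\omega)$ be non-empty and closed under subsets. There are a countable space $X$ and infinite compact spaces $K_i$, $i<\omega$, such that $X \times \prod_{i \in I} K_i$ is strongly Fr\'echet if $I \in \HH$, and is not Fr\'echet if $I \notin \HH$.
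\end{theorem*}

As a special case we obtain a strong negative answer to Galvin's question (see Corollary \ref{cor.galvin}):

\begin{theorem*}
There are countable spaces $X_i$, $i<\omega$, each with exactly one non-isolated point, such that $\prod_{i<\omega} X_i$ is not Fr\'echet, while $\prod_{i \in I} X_i$ is strongly Fr\'echet for every proper subset $I$ of $\omega$.
\end{theorem*}

All factors but one may be taken to be compact instead of countable. Unlike the consistent examples above, however, ours are not powers of a single space, and we do not know if this can be arranged in ZFC (see Question \ref{q.powers}).

\section{Preliminaries}

``Almost all'' means ``all but finitely many'', and $A \subseteq^* B$ means that $A \setminus B$ is finite. An a.d.\ family is a family of infinite subsets of $\omega$ with pairwise finite intersections. With an a.d.\ family $\A$ we associate the following objects:

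\begin{enumerate}
\item For $v \in \omega$ let $\widehat{v} = \{v\}$, and for $v \in \A$ let $\widehat{v} = \{v\} \cup v$.
\item $K(\A)$ is the Franklin space $\omega \cup \A \cup \{\infty\}$, whose topology is generated by the sets $\widehat{v}$, $v \in \omega \cup \A$, and their complements.
\item $X(\A)$ is the space $\omega \cup \{\infty\}$ in which the points of $\omega$ are isolated, and $U \cup \{\infty\}$ is a neighbourhood of $\infty$ iff $A \subseteq^* U$ for all $A \in \A$.
\end{enumerate}

The space $K(\A)$ is compact, sequentially compact and countably tight, and each of its points other than $\infty$ has a countable neighbourhood base. Note that $K(\emptyset)$ is the convergent sequence $\omega+1$. A finite-to-one sequence of natural numbers converges in $K(\A)$ to $A \in \A$ iff almost all of its terms lie in $A$, and in this case it converges to $\infty$ in $X(\A)$. It converges in $K(\A)$ to $\infty$ iff every $A \in \A$ contains only finitely many of its terms.

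We will use Malykhin's theorem that the product of a countably tight space with countably many countably tight compact spaces is countably tight, see \cite{malykhin} or \cite[3.12.8]{engelking}. We also need two standard lemmas, the first of which is from \cite{michael}.

\begin{lemma}\label{lem.strong}
If $Y \times (\omega+1)$ is Fr\'echet, then $Y$ is strongly Fr\'echet.
\end{lemma}

\begin{proof}
Let $\seq{A_n}{n<\omega}$ be decreasing and $y \in \bigcap_n \overline{A_n}$. Then $(y,\omega)$ is in the closure of $\bigcup_n A_n \times \{n\}$, so it is the limit of a sequence $\seq{(a_j,n_j)}{j<\omega}$ from this set. Passing to a subsequence we may assume that $n_j \geq j$, and then $a_j \in A_j$.
\end{proof}

All filters are filters on $\omega$ which contain the cofinite sets. We allow the improper filter. A \emph{pseudo-intersection} of a filter $\F$ is a set $P \subseteq \omega$, possibly finite, such that $P \subseteq^* F$ for all $F \in \F$. Recall that the bounding number $\bb$ is regular and uncountable, and that there is an unbounded $\leq^*$-increasing sequence $\seq{f_\beta}{\beta<\bb}$ in $\omega^\omega$.

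\begin{lemma}\label{lem.tower}
Let $\F$ be a countably generated filter. There is a $\subseteq^*$-increasing sequence $\seq{D_\beta}{\beta<\bb}$ of pseudo-intersections of $\F$ such that every infinite pseudo-intersection of $\F$ has infinite intersection with some $D_\beta$.
\end{lemma}

\begin{proof}
Let $\seq{C_n}{n<\omega}$ be a decreasing base of $\F$ with $C_n \cap n = \emptyset$, and let $D_\beta = \bigcup_n (C_n \cap f_\beta(n))$. These sets are pseudo-intersections of $\F$, and $D_\beta \subseteq^* D_\gamma$ for $\beta<\gamma$. Given an infinite pseudo-intersection $P$, let $h(n) = \min(P \cap C_n)$ and choose $\beta$ with $f_\beta \not\leq^* h$. Then $h(n) \in P \cap D_\beta$ for infinitely many $n$, and $h(n) \geq n$.
\end{proof}

\section{Constructing an a.d.\ family which captures all arrays}

Throughout, $\vec{Z}$ denotes a sequence $\seq{Z_k}{k<\omega}$ of infinite subsets of $\omega$, and $\vec{g}$ denotes a sequence $\seq{g_l}{l<\omega}$ of functions from $\omega$ to $\omega$. A \emph{diagonal} of $\vec{Z}$ is a sequence $\seq{m_j}{j<\omega}$ with $m_j \in \bigcup_{k \geq j} Z_k$ for all $j$. We write $\vec{Z}' \leq \vec{Z}$ iff $Z'_j \subseteq \bigcup_{k \geq j} Z_k$ for all $j$. This relation is transitive and holds for all subsequences $\vec{Z}'$ of $\vec{Z}$. If $\vec{Z}' \leq \vec{Z}$, then every diagonal of $\vec{Z}'$ is a diagonal of $\vec{Z}$.

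\begin{definition}\label{def.array}
Let $\B$ be an a.d.\ family. The pair $(\vec{Z},\vec{g})$ is an \emph{array} over $\B$ iff for every $l<\omega$
\begin{enumerate}
\item for almost all $k$ the sequence $\seq{g_l(m)}{m \in Z_k}$ converges in $K(\B)$ to some $B^l_k \in \B$, and
\item no member of $\B$ is equal to $B^l_k$ for infinitely many $k$.
\end{enumerate}
A subfamily $\C \subseteq \B$ \emph{captures} the array iff there is a diagonal $\seq{m_j}{j<\omega}$ of $\vec{Z}$ such that for every $l<\omega$ the sequence $\seq{g_l(m_j)}{j<\omega}$ converges in $K(\B)$ to a member of $\C$.
\end{definition}

The members of $\B$ will be attached to the nodes of a tree of filters. The next notion lets us locate an array in this tree.

\begin{definition}\label{def.approach}
Let $\F$ be a filter and $g:\omega \to \omega$. We say that $\vec{Z}$ \emph{approaches $\F$ via $g$} iff
\begin{enumerate}
\item[(a)] for every $F \in \F$ we have $Z_k \subseteq^* g^{-1}[F]$ for almost all $k$, and
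\item[(b)] for almost all $k$ the function $g \restr Z_k$ is finite-to-one and there is $F \in \F$ such that $Z_k \cap g^{-1}[F]$ is finite.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem.select}
For $l<\omega$ let $\F_l$ be a countably generated filter and $P_l$ a pseudo-intersection of $\F_l$, and assume that $\vec{Z}$ approaches $\F_l$ via $g_l$. Then there are $m_k \in Z_k$ such that for all $l<\omega$ and $F \in \F_l$ we have $g_l(m_k) \in F \setminus P_l$ for almost all $k$.
\end{lemma}

\begin{proof}
Let $\set{C^l_n}{n<\omega}$ be a base of $\F_l$ and let $Y_{l,n} = g_l^{-1}[C^l_n \setminus P_l]$. By (b), the set $Z_k \cap g_l^{-1}[P_l]$ is finite for almost all $k$. So by (a), for all $l$ and $n$ we have $Z_k \subseteq^* Y_{l,n}$ for almost all $k$. Choose $m_k \in Z_k$ which belongs to all sets $Y_{l,n}$ with $l,n \leq k$ and $Z_k \subseteq^* Y_{l,n}$.
\end{proof}

Let $E$ be the set of ordinals below $\bb$ of cofinality $\omega$, and let $T = E^{<\omega_1}$. We write $|\tau|$ for the length of $\tau \in T$. Note that $T$ has size $\cc$. By recursion on $|\tau|$ we will define a countably generated filter $\F_\tau$ and a pseudo-intersection $B_\tau$ of $\F_\tau$, which is either empty or infinite. Once $\F_\tau$ is defined, we fix a sequence $\seq{D^\tau_\beta}{\beta<\bb}$ for it as in Lemma \ref{lem.tower}. The filters are given by the following rules:
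\begin{enumerate}
\item Fix a partition $\vec{R} = \seq{R_k}{k<\omega}$ of $\omega$ into infinite sets. The filter $\F_\emptyset$ is generated by the sets $\bigcup_{k \geq n} R_k$ for $n<\omega$.
\item For $\delta \in E$, the filter $\F_{\tau \concat \delta}$ is generated by the cofinite sets and the sets
$$D^\tau_\delta \setminus (D^\tau_\beta \cup B_\tau) \quad \text{for } \beta<\delta.$$
\item If $|\tau|$ is a limit ordinal, then $\F_\tau = \bigcup_{\alpha<|\tau|} \F_{\tau \restr \alpha}$.
\end{enumerate}
In (2) the filter is countably generated because $\delta$ has cofinality $\omega$, and it extends $\F_\tau$ because $D^\tau_\delta$ is a pseudo-intersection of $\F_\tau$. The sets $B_\tau$ will be chosen in the proof of Theorem \ref{thm.family}. The next two lemmas hold for any choice of them.

\begin{lemma}\label{lem.ad}
If $\tau \not\subseteq \rho$, then $\omega \setminus B_\rho \in \F_\tau$. In particular, $B_\rho \cap B_\tau$ is finite whenever $\rho \neq \tau$.
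\end{lemma}

\begin{proof}
If $\rho$ is a proper initial segment of $\tau$, this follows from rule (2). Otherwise there are $\pi \in T$ and $\delta \neq \delta'$ with $\pi \concat \delta \subseteq \rho$ and $\pi \concat \delta' \subseteq \tau$. One of the filters $\F_\rho$ and $\F_\tau$ contains $D^\pi_{\min\{\delta,\delta'\}}$ and the other contains its complement. Thus there is $F \in \F_\rho$ with $\omega \setminus F \in \F_\tau$, and we have $B_\rho \subseteq^* F$. For the second statement we may assume by symmetry that $\tau \not\subseteq \rho$, and then $B_\tau \subseteq^* \omega \setminus B_\rho$.
\end{proof}

\begin{lemma}\label{lem.limitnode}
Let $H \subseteq \omega$ be infinite and let $\rho_k \in T$, $k \in H$, be pairwise distinct. Then there are $\tau \in T$ and an infinite $H' \subseteq H$ such that every $F \in \F_\tau$ belongs to $\F_{\rho_k}$ for almost all $k \in H'$, and $\tau \not\subseteq \rho_k$ for almost all $k \in H'$.
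\end{lemma}

\begin{proof}
The nodes $\rho_k$ have only countably many initial segments altogether. By shrinking $H$ we may therefore assume that every $\pi \in T$ is an initial segment of $\rho_k$ either for almost all or for only finitely many $k \in H$. The nodes of the first kind form a countable chain. Let $\pi$ be its union.

If $\pi$ is not of the first kind, then $|\pi|$ is a limit ordinal and all proper initial segments of $\pi$ are of the first kind. By rule (3), $\tau = \pi$ and $H' = H$ are as required.

If $\pi$ is of the first kind, then $\delta_k = \rho_k(|\pi|)$ is defined for almost all $k \in H$, and no value is taken infinitely often. Choose an infinite $H' \subseteq H$ on which $\delta_k$ is strictly increasing. Let $\delta = \sup_{k \in H'} \delta_k \in E$ and $\tau = \pi \concat \delta$. Then $\tau \not\subseteq \rho_k$ for $k \in H'$. Moreover, if $\beta<\delta_k$, then $D^\pi_\delta \setminus (D^\pi_\beta \cup B_\pi)$ belongs to $\F_{\pi \concat \delta_k} \subseteq \F_{\rho_k}$.
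\end{proof}

Let $\Lambda = \set{\omega^\gamma}{0<\gamma<\omega_1}$, with ordinal exponentiation. Then $\Lambda$ is an unbounded set of limit ordinals in $\omega_1$. For $\eta \in \Lambda$ and $\alpha,\alpha'<\eta$ we have $\alpha+\alpha'<\eta$ and $\alpha+\eta = \eta$.

\begin{definition}
Let $\eta \in \Lambda$, and assume that $\F_\tau$ is defined for $|\tau| \leq \eta$ and $B_\tau$ is defined for $|\tau|<\eta$. An \emph{$\eta$-task} is a triple $(\vec{Z},\vec{g},\vec{\tau})$, where $\vec{\tau} = \seq{\tau_l}{l<\omega}$ is a sequence of nodes of length less than $\eta$ and $\vec{Z}$ approaches $\F_{\tau_l}$ via $g_l$ for all $l$.

A node $\sigma$ of length at most $\eta$ is \emph{good} for the task iff there is $\vec{Z}' \leq \vec{Z}$ which approaches $\F_{\tau_l \concat \sigma}$ via $g_l$ for all $l$.
\end{definition}

The point of the next proposition is that all coordinates can be moved up the tree together.

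\begin{proposition}\label{prop.good}
For every $\eta$-task there are $\cc$-many good nodes of length $\eta$.
\end{proposition}

\begin{proof}
Fix an $\eta$-task $(\vec{Z},\vec{g},\vec{\tau})$. The empty node is good. We prove the following two statements:
\begin{enumerate}
\item[(i)] If $\sigma$ is good and $|\sigma|<\eta$, then $\sigma \concat \delta$ is good for unboundedly many $\delta \in E$.
\item[(ii)] If $|\sigma| \leq \eta$ is a limit ordinal and all proper initial segments of $\sigma$ are good, then $\sigma$ is good.
\end{enumerate}
They imply that there are $\cc$-many good nodes of length $\omega$, and that each of them extends to a good node of length $\eta$.

For (i), let $\vec{Z}'$ witness that $\sigma$ is good, let $\rho_l = \tau_l \concat \sigma$, and let $\beta_0<\bb$ be arbitrary. We recursively choose ordinals $\beta_j<\beta_{j+1}<\bb$ and infinite sets $Z''_j \subseteq \bigcup_{k \geq j} Z'_k$ such that for all $l \leq j$ the function $g_l \restr Z''_j$ is finite-to-one and
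\begin{equation}\label{eq.band}
g_l[Z''_j] \subseteq^* D^{\rho_l}_{\beta_{j+1}} \setminus (D^{\rho_l}_{\beta_j} \cup B_{\rho_l}).
\end{equation}
Given $\beta_j$, apply Lemma \ref{lem.select} to $\vec{Z}'$, the filters $\F_{\rho_l}$ and the sets $P_l = D^{\rho_l}_{\beta_j} \cup B_{\rho_l}$, and let $Y = \set{m_k}{k \geq j}$. As the filters contain the cofinite sets, $Y$ is infinite and each $g_l \restr Y$ is finite-to-one. Moreover, $g_l[Y]$ is a pseudo-intersection of $\F_{\rho_l}$ which has finite intersection with $P_l$. By Lemma \ref{lem.tower} we can shrink $Y$ successively for $l = 0,\dots,j$, and obtain an infinite $Z''_j \subseteq Y$ and ordinals $\gamma_l<\bb$ with $g_l[Z''_j] \subseteq D^{\rho_l}_{\gamma_l}$. Any $\beta_{j+1}$ above $\beta_j,\gamma_0,\dots,\gamma_j$ satisfies \eqref{eq.band}.

Let $\delta = \sup_j \beta_j \in E$. We have $\vec{Z}'' \leq \vec{Z}' \leq \vec{Z}$, and we check that $\vec{Z}''$ approaches $\F_{\rho_l \concat \delta}$ via $g_l$. If $\beta<\delta$, then for all $j \geq l$ with $\beta_j \geq \beta$ we get from \eqref{eq.band} that
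$$Z''_j \subseteq^* g_l^{-1}\big[D^{\rho_l}_\delta \setminus (D^{\rho_l}_\beta \cup B_{\rho_l})\big].$$
This is clause (a) of Definition \ref{def.approach}. Clause (b) holds for all $j \geq l$, as witnessed by $F = \omega \setminus D^{\rho_l}_{\beta_{j+1}}$. Hence $\sigma \concat \delta$ is good, and $\delta>\beta_0$.

For (ii), let $\seq{\sigma_j}{j<\omega}$ be an increasing sequence of proper initial segments of $\sigma$ with union $\sigma$, and let $\vec{Z}^j \leq \vec{Z}$ witness that $\sigma_j$ is good. Let $\set{C^l_n}{n<\omega}$ be a base of the filter $\F_{\tau_l \concat \sigma} = \bigcup_j \F_{\tau_l \concat \sigma_j}$. For each $j$ choose $k \geq j$ so large that $Z'_j = Z^j_k$ satisfies the following for all $l \leq j$:
\begin{itemize}
\item $Z'_j \subseteq^* g_l^{-1}[C^l_n]$ for all $n \leq j$ with $C^l_n \in \F_{\tau_l \concat \sigma_j}$;
\item $g_l \restr Z'_j$ is finite-to-one, and $Z'_j \cap g_l^{-1}[F]$ is finite for some $F \in \F_{\tau_l \concat \sigma_j}$.
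\end{itemize}
Then $\vec{Z}' \leq \vec{Z}$, and $\vec{Z}'$ approaches $\F_{\tau_l \concat \sigma}$ via $g_l$ for all $l$.
\end{proof}

\begin{theorem}\label{thm.family}
There is an a.d.\ family $\B$ with a partition $\seq{\B_\xi}{\xi<\cc}$ into infinite subfamilies, each of which captures every array over $\B$.
\end{theorem}

\begin{proof}
We complete the recursion by choosing the sets $B_\rho$, and we assign a colour $\xi<\cc$ to each non-empty one. If $|\rho| \notin \Lambda$, let $B_\rho = \emptyset$.

Now let $\eta \in \Lambda$ and assume that all lower levels have been treated. There are at most $\cc$-many $\eta$-tasks. There is at least one, as $\vec{R}$ approaches $\F_\emptyset$ via the identity. We go through all pairs consisting of an $\eta$-task and a colour in order type $\cc$, and at each step we define $B_\rho$ for countably many $\rho$ of length $\eta$.

Suppose we have reached the task $(\vec{Z},\vec{g},\vec{\tau})$ and the colour $\xi$. Fewer than $\cc$ nodes of length $\eta$ have been used so far, and for each $l$ the map $\sigma \mapsto \tau_l \concat \sigma$ is injective. Thus, by Proposition \ref{prop.good} there is a good $\sigma$ of length $\eta$ such that none of the nodes $\rho_l = \tau_l \concat \sigma$ has been used. All of these nodes have length $\eta$, but they need not be distinct. Applying Lemma \ref{lem.select} to a witness for the goodness of $\sigma$, we obtain a diagonal $\seq{m_j}{j<\omega}$ of $\vec{Z}$ such that for all $l$ and $F \in \F_{\rho_l}$ we have $g_l(m_j) \in F$ for almost all $j$. In particular, $\seq{g_l(m_j)}{j<\omega}$ is finite-to-one and its range $G_l$ is a pseudo-intersection of $\F_{\rho_l}$. For each $\rho \in \set{\rho_l}{l<\omega}$ fix a decreasing base $\seq{C_n}{n<\omega}$ of $\F_\rho$, let
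$$B_\rho = \bigcup \set{G_l \cap C_l}{\rho_l = \rho},$$
and give $B_\rho$ the colour $\xi$. This is an infinite pseudo-intersection of $\F_\rho$, because $B_\rho \setminus C_n$ is covered by the finite sets $G_l \setminus C_n$ with $l<n$ and $\rho_l = \rho$. Further, for every $l$ we have $g_l(m_j) \in B_{\rho_l}$ for almost all $j$. When all pairs have been treated, let $B_\rho = \emptyset$ for the remaining nodes of length $\eta$.

Let $\B$ consist of all non-empty sets $B_\rho$, and let $\B_\xi$ consist of those of colour $\xi$. By Lemma \ref{lem.ad}, $\B$ is an a.d.\ family and each member is attached to a unique node. Every level $\eta \in \Lambda$ contributes to every $\B_\xi$, so $\B_\xi$ is infinite.

Finally, let $(\vec{Z},\vec{g})$ be an array over $\B$ and let $\xi<\cc$. Let $\rho^l_k$ be the node of the set $B^l_k$ from Definition \ref{def.array}. For each $l$, every infinite subset of $\omega$ has an infinite subset on which $k \mapsto \rho^l_k$ is defined and injective. Apply Lemma \ref{lem.limitnode} successively for $l = 0,1,\dots$ to obtain nodes $\tau_l$ and a decreasing sequence of infinite sets, and let $H$ be an infinite set almost contained in all of them. Let $\vec{Z}'$ be the subsequence $\seq{Z_k}{k \in H}$.

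We claim that $\vec{Z}'$ approaches $\F_{\tau_l}$ via $g_l$. For almost all $k$ the function $g_l \restr Z_k$ is finite-to-one and $Z_k \subseteq^* g_l^{-1}[B^l_k]$. If $F \in \F_{\tau_l}$, then for almost all $k \in H$ we have $F \in \F_{\rho^l_k}$ and hence $B^l_k \subseteq^* F$. This gives (a). For almost all $k \in H$ we have $\tau_l \not\subseteq \rho^l_k$, and so $\omega \setminus B^l_k \in \F_{\tau_l}$ by Lemma \ref{lem.ad}. This gives (b).

Therefore $(\vec{Z}',\vec{g},\vec{\tau})$ is an $\eta$-task for any $\eta \in \Lambda$ above all $|\tau_l|$. The diagonal chosen for this task and the colour $\xi$ is also a diagonal of $\vec{Z}$, and it witnesses that $\B_\xi$ captures $(\vec{Z},\vec{g})$.
\end{proof}

\section{A Fr\'echet product with one non-compact factor}

For the rest of the paper we fix $\B$ and $\seq{\B_\xi}{\xi<\cc}$ as in Theorem \ref{thm.family}. In this section we also fix subfamilies $\A_l \subseteq \B$ for $l<\omega$ and a colour $\xi<\cc$ such that
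\begin{equation}\label{eq.spare}
\B_\xi \subseteq \A_0 \qquad \text{and} \qquad \B_\xi \cap \A_l = \emptyset \ \text{ for all } l \geq 1.
\end{equation}
Let $Y_0 = X(\A_0)$ and $Y_l = K(\A_l)$ for $l \geq 1$. Our goal is to show that $\prod_{l<\omega} Y_l$ is Fr\'echet. The main case is that of a countable subset of $\omega^\omega$ which accumulates at $(\infty,\infty,\dots)$:

\begin{lemma}\label{lem.core}
Let $\vec{g}$ be given. Assume that for all $n<\omega$ and all neighbourhoods $U_l$ of $\infty$ in $Y_l$, $l \leq n$, there is $m<\omega$ with $g_l(m) \in U_l$ for all $l \leq n$. Then there is a strictly increasing sequence $\seq{m_j}{j<\omega}$ such that for every $l$ the sequence $\seq{g_l(m_j)}{j<\omega}$ converges to $\infty$ in $Y_l$.
\end{lemma}

\begin{proof}
We work in the sequentially compact space $K(\B)^\omega$, and write $\vec{g}(m)$ for its point $\seq{g_l(m)}{l<\omega}$. Let $L$ be the set of all $p \in K(\B)^\omega$ such that $p(0) \in \A_0$ and $\seq{\vec{g}(m)}{m \in Z}$ converges to $p$ for some infinite $Z \subseteq \omega$. It suffices to find $q \in L$ with
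\begin{equation}\label{eq.goal}
q(l) \notin \omega \cup \A_l \quad \text{for all } l \geq 1.
\end{equation}
Indeed, let $Z$ witness that $q \in L$. Then $\seq{g_0(m)}{m \in Z}$ converges to $\infty$ in $X(\A_0)$. For $l \geq 1$ the sequence $\seq{g_l(m)}{m \in Z}$ is finite-to-one and has only finitely many terms in each member of $\A_l$, so it converges to $\infty$ in $K(\A_l)$.

For $l \geq 1$ and $v \in \omega \cup \A_l$ consider the clopen set
$$W_{l,v} = \set{p \in K(\B)^\omega}{p(l) \notin \widehat{v}},$$
and let $\W$ be the family of finite intersections of such sets. We claim that every $W \in \W$ meets $L$. By assumption, the set $\set{g_0(m)}{\vec{g}(m) \in W}$ meets every neighbourhood of $\infty$ in $X(\A_0)$. Hence it has infinite intersection with some $A \in \A_0$. Choose an infinite $Z$ such that $g_0$ maps $Z$ injectively into $A$ and $\vec{g}(m) \in W$ for $m \in Z$. The limit of any convergent subsequence of $\seq{\vec{g}(m)}{m \in Z}$ lies in $L \cap W$.

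Call a finite set $s \subseteq \omega$ \emph{attained} if for every $W \in \W$ there is $p \in L \cap W$ with $p[s] \subseteq \B$. By the claim, $\{0\}$ is attained. Define $S \subseteq \omega$ recursively by
$$l \in S \quad \text{iff} \quad (S \cap l) \cup \{l\} \text{ is attained}.$$
Then $0 \in S$ and all finite subsets of $S$ are attained. For each $l \notin S$ fix $W_l \in \W$ such that
\begin{equation}\label{eq.max}
\text{if } p \in L \cap W_l \text{ and } p[S \cap l] \subseteq \B, \text{ then } p(l) \notin \B.
\end{equation}

Next, recursively choose a decreasing sequence of sets $V_k \in \W$ and points $p_k \in L \cap V_k$ such that
\begin{itemize}
\item $V_k \subseteq W_l$ whenever $l \leq k$ and $l \notin S$;
\item $V_k \subseteq W_{l,v}$ whenever $1 \leq l \leq k$, and either $v<k$ is a natural number or $v = p_j(l) \in \A_l$ for some $j<k$;
\item $p_k(l) \in \B$ whenever $l \leq k$ and $l \in S$.
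\end{itemize}
By the second item, for $l \geq 1$ no member of $\A_l$ equals $p_k(l)$ for infinitely many $k$. Let $Z_k$ witness that $p_k \in L$. After removing finitely many elements of $Z_k$ we have for all $m \in Z_k$
\begin{equation}\label{eq.trim}
\vec{g}(m) \in V_k \qquad \text{and} \qquad g_l(m) \in p_k(l) \setminus k \ \text{ for all } l \in S \text{ with } l \leq k.
\end{equation}

Choose an infinite $H \subseteq \omega$ such that for every $l \in S$ some tail of $\seq{p_k(l)}{k \in H}$ is either constant or injective. Let $S'$ be the set of $l \in S$ for which a tail is injective. If $S' \neq \emptyset$, then $\seq{Z_k}{k \in H}$ and the functions $g_l$ for $l \in S'$, listed with repetitions if necessary, form an array over $\B$. Let $\seq{m_j}{j<\omega}$ be a diagonal witnessing that $\B_\xi$ captures it. If $S' = \emptyset$, take any diagonal of $\seq{Z_k}{k \in H}$. In both cases each $m_j$ belongs to $Z_k$ for some $k \in H \setminus j$.

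By \eqref{eq.trim} we have $g_0(m_j) \geq j$. So, passing to a subsequence, we may assume that $\seq{m_j}{j<\omega}$ is strictly increasing and that $\seq{\vec{g}(m_j)}{j<\omega}$ converges to some $q \in K(\B)^\omega$. Since the sets $V_k$ are closed and decreasing, $q \in \bigcap_k V_k$. In particular, $q(l) \notin \omega$ for $l \geq 1$.

If $l \in S'$, then $q(l) \in \B_\xi$. If $l \in S \setminus S'$, then by \eqref{eq.trim} the point $q(l)$ is the eventual value of $\seq{p_k(l)}{k \in H}$. This value lies in $\A_0$ if $l = 0$, and in $\B \setminus \A_l$ if $l \geq 1$. Together with \eqref{eq.spare} we conclude that $q(0) \in \A_0$ and that $q(l) \in \B \setminus \A_l$ for all $l \in S \setminus \{0\}$. Thus $q \in L$ and $q[S] \subseteq \B$. Finally, if $l \notin S$, then $q \in W_l$, and so $q(l) \notin \B$ by \eqref{eq.max}. This proves \eqref{eq.goal}.
\end{proof}

\begin{proposition}\label{prop.frechet}
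If \eqref{eq.spare} holds, then $X(\A_0) \times \prod_{l \geq 1} K(\A_l)$ is strongly Fr\'echet.
\end{proposition}

\begin{proof}
Adding a factor $K(\emptyset) = \omega+1$ preserves \eqref{eq.spare}, so by Lemma \ref{lem.strong} it is enough to show that $\prod_{l<\omega} Y_l$ is Fr\'echet. Let $z \in \overline{A} \setminus A$. By Malykhin's theorem we may assume that $A = \set{a_m}{m<\omega}$. Every neighbourhood of $z$ contains $a_m$ for infinitely many $m$. We will define functions $g_l:\omega \to \omega$ with the following properties:
\begin{enumerate}
\item[(i)] For every neighbourhood $U$ of $\infty$ in $Y_l$ there is a neighbourhood $V$ of $z(l)$ such that for almost all $m$, if $a_m(l) \in V$, then $g_l(m) \in U$.
\item[(ii)] If $\seq{m_j}{j<\omega}$ is strictly increasing and $\seq{g_l(m_j)}{j<\omega}$ converges to $\infty$ in $Y_l$, then $\seq{a_{m_j}(l)}{j<\omega}$ converges to $z(l)$.
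\end{enumerate}
By (i) the hypothesis of Lemma \ref{lem.core} is then satisfied, and by (ii) the lemma yields a sequence in $A$ converging to $z$.

Let $\seq{e_n}{n<\omega}$ enumerate some member of $\B_\xi$ injectively. By \eqref{eq.spare} this sequence converges to $\infty$ in every $Y_l$. In the verification of (i), let $N$ be such that $e_n \in U$ for all $n \geq N$.

Suppose first that $z(l) \neq \infty$. Let $\seq{O_n}{n<\omega}$ be a decreasing neighbourhood base at $z(l)$ with $O_0 = Y_l$. Put $g_l(m) = e_n$ for the largest $n \leq m$ with $a_m(l) \in O_n$. Then (i) holds with $V = O_N$. In (ii), each $e_n$ occurs only finitely often among the $g_l(m_j)$, so for every $n$ we have $a_{m_j}(l) \in O_n$ for almost all $j$.

Suppose now that $z(l) = \infty$. Put
$$
g_l(m) =
\begin{cases}
a_m(l) & \text{if } a_m(l) \in \omega, \\
e_m & \text{if } a_m(l) = \infty, \\
e_n & \text{if } a_m(l) \in \A_l \text{ and } n \text{ is least with } a_n(l) = a_m(l),
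\end{cases}
$$
where the last case can only occur for $l \geq 1$. Then (i) holds with
$$V = U \setminus \set{a_n(l)}{n<N \text{ and } a_n(l) \neq \infty}.$$
For (ii), fix a neighbourhood of $\infty$. It contains almost all of the terms $a_{m_j}(l)$ which lie in $\omega$, as these are equal to $g_l(m_j)$. If $l \geq 1$, it omits only finitely many points of $\A_l$. Each of these occurs only finitely often among the $a_{m_j}(l)$, because $\seq{g_l(m_j)}{j<\omega}$ is finite-to-one. Hence the neighbourhood contains $a_{m_j}(l)$ for almost all $j$.
\end{proof}

\section{The answer to Galvin's question}

It remains to see when the products of the previous section fail to be Fr\'echet. This is where the factor $X(\A)$ takes the place of maximality.

\begin{lemma}\label{lem.nonfrechet}
Let $\A$ be an infinite a.d.\ family and $\A = \bigcup_{i \in I} \C_i$. In $X(\A) \times \prod_{i \in I} K(\C_i)$ consider the set $\Delta = \set{(m,m,\dots)}{m<\omega}$ and the point $z = (\infty,\infty,\dots)$. Then $z \in \overline{\Delta}$, but no sequence from $\Delta$ converges to $z$.
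\end{lemma}

\begin{proof}
Given a neighbourhood $O$ of $z$, there are a neighbourhood $U$ of $\infty$ in $X(\A)$ and a finite $\A' \subseteq \A$ such that $(m,m,\dots) \in O$ for almost all natural numbers $m \in U \setminus \bigcup \A'$. Any member of $\A \setminus \A'$ is almost contained in $U \setminus \bigcup \A'$. Thus $O$ meets $\Delta$.

Suppose that the points $(m_j,m_j,\dots)$ converge to $z$. By the first coordinate, $\set{m_j}{j<\omega}$ has infinite intersection with some $A \in \A$. Choose $i \in I$ with $A \in \C_i$. Then $\seq{m_j}{j<\omega}$ does not converge to $\infty$ in $K(\C_i)$, a contradiction.
\end{proof}

\begin{theorem}\label{thm.main}
Let $\HH \subseteq \mathcal{P}(\omega)$ be non-empty and closed under subsets. There are a countable space $X$ with exactly one non-isolated point and infinite compact spaces $K_i$, $i<\omega$, such that
\begin{enumerate}
\item $X \times (\omega+1)^\omega \times \prod_{i \in I} K_i^\omega$ is strongly Fr\'echet for all $I \in \HH$,
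\item $X \times \prod_{i \in I} K_i$ is not Fr\'echet for all $I \in \mathcal{P}(\omega) \setminus \HH$,
\item $\prod_{i<\omega} K_i^\omega$ is strongly Fr\'echet.
\end{enumerate}
\end{theorem}

\begin{proof}
Fix an injection $J \mapsto \xi(J)$ from $\HH$ into $\cc \setminus \{0\}$, and let
$$\A = \bigcup \set{\B_{\xi(J)}}{J \in \HH}, \qquad \C_i = \bigcup \set{\B_{\xi(J)}}{J \in \HH \text{ and } i \notin J}.$$
Put $X = X(\A)$ and $K_i = K(\C_i)$.

If $I \in \HH$, then $\B_{\xi(I)}$ is contained in $\A$ and disjoint from $\C_i$ for all $i \in I$. So (1) follows from Proposition \ref{prop.frechet}. If $I \notin \HH$, then for every $J \in \HH$ there is $i \in I \setminus J$. Hence $\A = \bigcup_{i \in I} \C_i$, and (2) follows from Lemma \ref{lem.nonfrechet}. Finally, $\B_0$ is disjoint from all $\C_i$, so $X(\B_0) \times \prod_{i<\omega} K_i^\omega$ is strongly Fr\'echet by Proposition \ref{prop.frechet}. As the property passes to subspaces, we get (3).
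\end{proof}

\begin{corollary}\label{cor.galvin}
Let $2 \leq n \leq \omega$. There are countable spaces $X_i$, $i<n$, each with exactly one non-isolated point, such that $\prod_{i<n} X_i$ is not Fr\'echet, while $\prod_{i \in I} X_i$ is strongly Fr\'echet for every proper subset $I$ of $n$. In particular, Galvin's question has a negative answer in ZFC.
\end{corollary}

\begin{proof}
Take the spaces from the proof of Theorem \ref{thm.main} for $\HH = \set{I \subseteq \omega}{n \setminus \{0\} \not\subseteq I}$. Let $X_0 = X$, and for $0<i<n$ let $X_i$ be the subspace $\omega \cup \{\infty\}$ of $K_i$. The point $\infty$ is not isolated in $X_i$, since the members of $\B_0$ converge to it. A proper subproduct is strongly Fr\'echet by (1) if it involves $X_0$, and by (3) otherwise. The full product contains the set $\Delta \cup \{z\}$ of Lemma \ref{lem.nonfrechet}, so it is not Fr\'echet.
\end{proof}

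\begin{remark}
A countable product is the inverse limit of its initial subproducts. Thus there is in ZFC an inverse sequence of countable strongly Fr\'echet spaces, with open retractions as bonding maps, whose limit is not Fr\'echet.
\end{remark}

The compact factors can also be made equal to each other:

\begin{corollary}\label{cor.powers}
Let $1 \leq n \leq \omega$. There are a countable space $X$ and an infinite compact space $K$ such that $X \times K^m$ is Fr\'echet for all $m<n$, but $X \times K^n$ is not Fr\'echet.
\end{corollary}

\begin{proof}
Apply Theorem \ref{thm.main} to $\HH = \set{I \subseteq \omega}{|I|<n}$, and let $K$ be the one-point compactification of the topological sum of the $K_i$, with new point $*$. Then $X \times K^n$ contains $X \times \prod_{i<n} K_i$, so it is not Fr\'echet.

Let $m<n$, let $A \subseteq X \times K^m$ and $z \in \overline{A}$. Define $r:K \to \omega+1$ by $r[K_i] = \{i\}$ and $r(*) = \omega$. This map is continuous, and a sequence in $K$ converges to $*$ iff its image converges to $\omega$. After permuting the coordinates, $z$ has an open neighbourhood
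$$O = X \times K_{i_1} \times \dots \times K_{i_t} \times K^{m-t}$$
such that the last $m-t$ coordinates of $z$ are equal to $*$. Applying $r$ in these coordinates gives a continuous map $\varphi$ from $O$ to $X \times K_{i_1} \times \dots \times K_{i_t} \times (\omega+1)^{m-t}$, and the latter space is Fr\'echet by Theorem \ref{thm.main}(1). Hence there are $a_j \in A \cap O$ such that $\varphi(a_j)$ converges to $\varphi(z)$. Then $a_j$ converges to $z$.
\end{proof}

The proof of Lemma \ref{lem.core} allows for only one factor of the form $X(\A)$. With two such factors, each coordinate of a set might meet members of $\A$ infinitely without this ever happening along a common subsequence, so that the analogue of $L$ could be empty. Our argument therefore says nothing about $X^2$, and it leaves open whether the following properties of the examples in \cite{gruenhage} and \cite{tamano} can be obtained without additional axioms.

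\begin{question}\label{q.powers}
Does ZFC prove that there is a space $X$ such that $X^n$ is Fr\'echet for all $n<\omega$, but $X^\omega$ is not? For $n \geq 3$, does ZFC prove that there are $n$-many compact spaces whose product is not Fr\'echet, while all proper subproducts are Fr\'echet?
\end{question}

\end{document}
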